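\documentclass[aps,prd,onecolumn,nofootinbib,tightenlines]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Pion Parton Distribution Functions in the Light-Cone Quark Model:\\
A Counting Rule at Finite $x$ and Experimental Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pion parton distribution functions (PDFs) in the light-cone quark model are usually obtained by choosing one wave function and evolving it numerically. We derive a constraint on the evolved valence PDF that holds for all radial wave functions and any number of Fock sectors. It follows from a general property of DGLAP evolution: at every $x>1/2$, a non-negative lower bound on the local exponent of the PDF increases by at least $\kappa$ times the logarithm of the factor by which the valence momentum falls. At leading order $\kappa=3/2$, which is optimal. At next-to-leading and next-to-next-to-leading order we obtain $\kappa=1$ for an arbitrary coupling and $\kappa=6/5$ for $\alpha_s\le1.2$. At leading order the rule extends to the gluon, the sea and $F_2^\pi$. Without a Jacobian factor, no quark--antiquark wave function of the invariant mass can reproduce the xFitter valence PDF near $x=0.8$, whatever the quark mass and initial scale. Reproducing its central values requires a quark--antiquark probability of at most $0.72$.
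\end{abstract}

\maketitle

\section{Introduction}

The pion is the simplest hadron in which a low-energy wave function can be connected to hard-scattering data. The connection is made by the Dokshitzer--Gribov--Lipatov--Altarelli--Parisi (DGLAP) equations \cite{DGLAP}, and its most debated aspect is the fall-off $(1-x)^\beta$ of the valence parton distribution function (PDF). Perturbative arguments give $\beta\simeq2$ \cite{FJ}. Analyses of Drell--Yan data \cite{DY} give $\beta\simeq1$ at next-to-leading order (NLO) \cite{xFitter,JAM}, and values from about $1.2$ to above $2$ with threshold resummation \cite{ASV,JAM}. A reconstruction from recent lattice moments prefers $\beta\simeq1$ \cite{Francis}.

Hari Govind P \emph{et al.} \cite{source} studied the pion PDFs in the light-cone quark model (LCQM). They evolved a Gaussian quark--antiquark state from a fitted scale, up to next-to-next-to-leading order (NNLO), and found overall agreement with data and global extractions. They also noted differences at large $x$ and suggested that higher Fock states are needed. Subsequent studies use a power-law wave function \cite{power}, a holographic one \cite{Lan}, or a Jacobian factor together with one dynamical gluon \cite{gluon}. Four Fock sectors were fitted in Ref.~\cite{MAP}. Each of these calculations tests a particular ansatz, so it cannot show whether a discrepancy would survive a change of wave function.

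Two kinds of more general results are available. The first concerns the limit $x\to1$, where the growth of the exponent is governed by the cusp anomalous dimension \cite{endpoint}. This limit need not describe the measured region \cite{Bednar,CN,xFitter}. The second concerns integrated quantities. Cui \emph{et al.} \cite{Cui} bounded all Mellin moments of a symmetric, unimodal input, assuming that the one-loop kernel with an effective charge is exact. Further constraints follow from the moment problem \cite{sieve}, and a minimum speed of evolution was obtained in Ref.~\cite{BP}.

Here we prove a counting rule that holds at each point of $1/2<x<1$, with the full one-, two- and three-loop kernels. The three-loop kernel is taken in its standard parametrized form \cite{MVV}. The rule involves no large-$x$ approximation and requires no knowledge of the initial scale. We are not aware of an earlier bound of this type. The proof builds on two familiar ideas: the soft-gluon form $(1-z)^{\eta-1}/\Gamma(\eta)$ of the evolution operator \cite{DGLAP}, and the probabilistic interpretation of evolution \cite{prob}. The new step is to extract a fractional integral from the evolution operator exactly, and to show that the remaining factor is positive on $z>1/2$.

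Section~\ref{lcqm} defines the class of wave functions, and Sec.~\ref{pdf} derives the shape of their PDFs. The counting rule is proved in Sec.~\ref{evol} and extended to $F_2^\pi$ in Sec.~\ref{f2}. Section~\ref{dy} compares it with Drell--Yan extractions, and Sec.~\ref{concl} concludes. All numbers below are either quoted from the literature or follow by arithmetic from the displayed formulas.

\section{Light-Cone Quark Model}\label{lcqm}

At the model scale $\mu_0$, the $\pi^+$ is a superposition of the Fock sectors $u\bar d$, $u\bar dg$, $u\bar dq\bar q,\dots$ The probability of a sector with $n$ partons is
\begin{equation}
\mathcal P_n=\int\prod_{i=1}^n\frac{dx_i\,d^2\mathbf k_i}{16\pi^3}\;16\pi^3\,
\delta\Big(1-\sum_ix_i\Big)\,\delta^{(2)}\Big(\sum_i\mathbf k_i\Big)\,|\Psi_n|^2 .
\end{equation}
Here $x_i$ and $\mathbf k_i$ are the longitudinal fractions and transverse momenta. The density $|\Psi_n|^2$ includes symmetry factors and the sums over helicity and color. Following the Brodsky--Huang--Lepage prescription \cite{BHL}, we let the radial wave function depend on the free invariant mass,
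\begin{equation}\label{class}
|\Psi_n|^2=(x_1\cdots x_n)^{\sigma-1}\,|\phi_n(M^2)|^2,\qquad
M^2=\sum_i\frac{\mathbf k_i^2+m_i^2}{x_i}.
\end{equation}
The $u$ and $d$ quarks have a common mass $m>0$. Apart from normalization, the functions $\phi_n$ are arbitrary and may differ from sector to sector. The Melosh--Wigner rotation is unitary and drops out of the helicity sum.

The parameter $\sigma$ distinguishes two conventions. The choice $\sigma=1$ has no Jacobian factor. It contains the model of Ref.~\cite{source}, in which only $n=2$ is kept and
\begin{equation}\label{gauss}
\phi_2\propto\exp\big(-M^2/8\beta_h^2\big),\qquad m=0.20~\text{GeV},\quad \beta_h=0.410~\text{GeV}.
\end{equation}
The choice $\sigma=0$ includes the Jacobian, as in the two-body sector of Ref.~\cite{gluon}. The vertex-generated three-body sector of that work is not of the form (\ref{class}). The evolution rule of Sec.~\ref{evol} does not assume Eq.~(\ref{class}).

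\section{Parton Distribution Functions}\label{pdf}

Let $f=u-\bar u$ be the valence PDF. In each sector, Eq.~(\ref{class}) gives all $u$ and $\bar u$ partons the same one-body distribution $f_n\ge0$, normalized to $\mathcal P_n$. Their numbers differ by one, so $f(x,\mu_0)=\sum_nf_n(x)$.

To calculate $f_n$, give the active quark the momentum $(x,\mathbf k)$. For the spectators write $x_i=(1-x)\xi_i$ and $\mathbf k_i=\mathbf l_i-\xi_i\mathbf k$. Then
\begin{equation}
M^2=\frac{\mathbf k^2}{x(1-x)}+\frac{m^2}{x}+\frac{M_s^2}{1-x},\qquad
M_s^2=\sum_i\frac{\mathbf l_i^2+m_i^2}{\xi_i}\ge m^2 ,
\end{equation}
where the inequality holds because one spectator is a $\bar d$. The longitudinal measure supplies a factor $(1-x)^{n-2}$, and $d^2\mathbf k=\pi x(1-x)\,dM^2$. Therefore
\begin{equation}\label{fn}
f_n(x)=x^\sigma(1-x)^{\sigma(n-1)}\int dw_n(M_s^2)\;
T_n\Big(\frac{m^2}{x}+\frac{M_s^2}{1-x}\Big),\qquad
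T_n(s)=\int_s^\infty\frac{dM^2}{16\pi^2}\,|\phi_n|^2 .
\end{equation}
The measure $dw_n$ is positive and independent of $x$. A similar integral representation is known in the covariant parton model \cite{Zavada}.

The function $T_n$ is non-increasing. Since $M_s\ge m$, its argument increases with $x$ for $x>1/2$. Summing over sectors gives
\begin{equation}\label{shape}
f(x,\mu_0)=[x(1-x)]^\sigma\,G(x),\qquad G\ge0\ \text{non-increasing on }(1/2,1).
\end{equation}
For a pure two-body state, $G=T_2\big(m^2/[x(1-x)]\big)$. This is inverted by $|\phi_2|^2=-16\pi^2T_2'$. Hence every symmetric, absolutely continuous, normalized $G$ that obeys Eq.~(\ref{shape}) and vanishes at $x=1$ does occur.

We now express this property in a form suited to evolution. Put $t=\ln(1/x)$, and let $b\ge0$ and $1/2\le x_0<1$. We say that $f$ has \emph{index $b$ on $(x_0,1)$} if $f\ge0$ there and
\begin{equation}\label{index}
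\frac{f(x)}{x^{3/2}\,[\ln(1/x)]^{b}}\quad\text{is non-increasing on }(x_0,1).
\end{equation}
Index $b$ implies every smaller non-negative index. For a smooth, positive PDF, Eq.~(\ref{index}) means $\nu\ge b$ on the interval, where the local exponent is
\begin{equation}\label{nu}
\nu(x)=\frac{\partial\ln(x^{-3/2}f)}{\partial\ln t}
=t\Big[\frac32+\frac{x}{1-x}\,\beta_{\rm eff}(x)\Big],\qquad
\beta_{\rm eff}=\frac{\partial\ln f}{\partial\ln(1-x)} .
\end{equation}
Here $\beta_{\rm eff}$ is the usual effective exponent \cite{CN,JAM}. If it has a finite limit at $x=1$, then $\nu$ has the same limit.

We have $x^{-3/2}x(1-x)=2\sinh(t/2)$, and $\sinh(t/2)/t$ increases with $t$. Equation~(\ref{shape}) therefore shows that \emph{every state of the form (\ref{class}) has index $\sigma$ on $(1/2,1)$}.

Finally, define the valence momentum fraction and its logarithmic loss,
\begin{equation}\label{L}
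V(\mu)=2\int_0^1dx\,xf(x,\mu),\qquad L=\ln\frac{V(\mu_0)}{V(\mu)} .
\end{equation}
The two-body sector contributes exactly its probability $\mathcal P_{q\bar q}$ to $V(\mu_0)$, and the other contributions are non-negative. Thus $V(\mu_0)\ge\mathcal P_{q\bar q}$.

\section{Evolution of Parton Distribution Functions}\label{evol}

The pion valence PDF is an isovector combination of quark--antiquark differences. It evolves with the non-singlet kernel $P^-$,
\begin{equation}\label{dglap}
\frac{\partial f}{\partial\ln\mu^2}=\sum_{j=0}^{J}a^{j+1}P_j\otimes f,\qquad a=\frac{\alpha_s(\mu^2)}{4\pi}.
\end{equation}
The values $J=0,1,2$ correspond to leading order (LO), NLO and NNLO in the $\overline{\rm MS}$ scheme. The coupling may be any bounded non-negative function between $\mu_0$ and $\mu$. Beyond LO we take $n_f=3$ or $4$. The flavor number may change if $f$ is matched continuously, so the $O(\alpha_s^2)$ threshold discontinuity is not included.

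Our main result is the following property of the exact solution of Eq.~(\ref{dglap}).

\medskip\noindent\textbf{Counting rule.}
\emph{If $f(x,\mu_0)$ has index $b$ on $(x_0,1)$, then for $\mu>\mu_0$ the evolved PDF has index $b+\kappa L$ on the same interval, where}
\begin{equation}\label{kappa}
\kappa=\begin{cases}
3/2&\text{at LO, for any coupling},\\
6/5&\text{at NLO and NNLO, if }\alpha_s\le1.2,\\
1&\text{at NLO and NNLO, for any coupling}.
\end{cases}
\end{equation}
\emph{In particular, wherever $\beta_{\rm eff}$ is defined on this interval,}
\begin{equation}\label{rule}
\beta_{\rm eff}(x,\mu)\ \ge\ \frac{1-x}{x}\left[\frac{b+\kappa L}{\ln(1/x)}-\frac32\right].
\end{equation}
\emph{For every LCQM state (\ref{class}), this holds with $b=\sigma$ on all of $1/2<x<1$.}
\medskip

We first reduce the rule to a lower bound on the kernels, and then prove that bound order by order.

\paragraph*{Factorization of the evolution operator.}
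For $z<1$, let $K(z)=\int_{\mu_0^2}^{\mu^2}d\ln\mu'^2\sum_ja^{j+1}P_j(z)$. Define
\begin{equation}
H(t)=e^{3t/2}f(e^{-t},\mu),\qquad k(t)=t\,e^{3t/2}K(e^{-t}),\qquad t_0=\ln(1/x_0),
\end{equation}
and let $H_0$ denote $H$ at $\mu=\mu_0$. Index $b$ means that $H/t^b$ is non-negative and non-decreasing on $(0,t_0)$. Suppose that
\begin{equation}\label{keta}
k(t)\ge\eta>0\qquad\text{for }0<t<t_0 .
\end{equation}
We show that the index then increases by $\eta$.

The Laplace transform $\widehat H(s)$ is the Mellin moment $\int dx\,x^{N-1}f$ at $N=s-3/2$. For large $s$, the solution of Eq.~(\ref{dglap}) is
\begin{equation}\label{laplace}
\widehat H(s)=Z\,\widehat H_0(s)\,
\exp\Big[-\int_0^\infty\frac{dt}{t}\big(e^{-s_0t}-e^{-st}\big)k(t)\Big].
\end{equation}
Here $s_0$ is a fixed large number, and the constant $Z>0$ is the evolution factor at $s=s_0$. We split
\begin{equation}
k=\eta+(k-\eta)\,\theta(t_0-t)+(k-\eta)\,\theta(t-t_0).
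\end{equation}
Up to positive constants, the three terms contribute the following factors.

(i) The first gives $s^{-\eta}$ by Frullani's integral. This is convolution with $t^{\eta-1}/\Gamma(\eta)$.

(ii) The second gives $\exp[-\int_0^{t_0}dt\,(1-e^{-st})(k-\eta)/t]$. On this range $k-\eta$ is bounded and non-negative. By the L\'evy--Khintchine theorem \cite{Feller}, the factor is the Laplace transform of a probability measure $\rho$ on $[0,\infty)$.

(iii) The third gives $\exp[\int_{t_0}^\infty dt\,e^{-st}(k-\eta)/t]$. Its expansion is $1$ plus transforms of functions supported on $t\ge t_0$. It has no effect on $t<t_0$, whatever the sign of the kernel at small $z$.

Uniqueness of the Laplace transform now gives, for $0<t<t_0$ and some $Z'>0$,
\begin{equation}
H(t)=\frac{Z'}{\Gamma(\eta)}\int_0^tdt'\,(t-t')^{\eta-1}F(t'),\qquad
F(t)=\int_{[0,t)}\rho(dt')\,H_0(t-t').
\end{equation}
Dividing by the appropriate powers of $t$, we find
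\begin{align}
\frac{F(t)}{t^b}&=\int_{[0,t)}\rho(dt')\,\frac{H_0(t-t')}{(t-t')^b}\Big(1-\frac{t'}{t}\Big)^b,\label{keep}\\
\frac{H(t)}{t^{b+\eta}}&=\frac{Z'}{\Gamma(\eta)}\int_0^1dr\,r^b(1-r)^{\eta-1}\,\frac{F(rt)}{(rt)^b}.\label{raise}
\end{align}
In Eq.~(\ref{keep}), both factors are non-negative and non-decreasing in $t$, and the range of integration grows with $t$. Thus convolution with a positive measure preserves the index. Equation~(\ref{raise}) then shows that $H/t^{b+\eta}$ is non-negative and non-decreasing, as claimed.

\paragraph*{Relation to the valence momentum.}
Below we establish
\begin{equation}\label{cj}
t\,e^{3t/2}P_j(e^{-t})\ge c_j\quad(0<t\le\ln2),\qquad
\gamma_j\equiv\int_0^1dz\,(1-z)P_j(z)\le\bar\gamma_j ,
\end{equation}
with the constants of Table~\ref{const}.

\begin{table}[h]
\caption{Constants in Eq.~(\ref{cj}).}\label{const}
\begin{tabular}{c@{\qquad}cc@{\qquad}cc@{\qquad}cc}
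\hline\hline
$n_f$&$c_0$&$\bar\gamma_0$&$c_1$&$\bar\gamma_1$&$c_2$&$\bar\gamma_2$\\ \hline
3&$16/3$&$32/9$&42.6&38.85&500&440\\
4&$16/3$&$32/9$&36.6&35.69&310&300\\
\hline\hline
\end{tabular}
\end{table}

Equation~(\ref{keta}) then holds with $\eta=\int d\ln\mu'^2\sum_jc_ja^{j+1}$. Quark-number conservation gives $L=\int d\ln\mu'^2\sum_j\gamma_ja^{j+1}$. At LO, $\eta=3L/2$. At every order $c_j\ge\bar\gamma_j$, so $\eta\ge L$ for any coupling. For $a\le1.2/4\pi$,
\begin{equation}
\sum_j\Big(c_j-\frac65\bar\gamma_j\Big)a^j\ \ge\ \frac{16}{15}-6.3\,a-50\,a^2>0 .
\end{equation}
This gives Eq.~(\ref{kappa}). It remains to prove Eq.~(\ref{cj}).

\paragraph*{One loop.}
Write $z=e^{-t}$, $y=1-z$ and $p=(1+z^2)/y$, so that $P_0=8p/3$ and $\gamma_0=32/9$. Since $\sinh(t/2)\le(t/2)\cosh t$,
\begin{equation}\label{lo}
t\,e^{t/2}\,p=\frac{t\cosh t}{\sinh(t/2)}\ge2 .
\end{equation}
Hence $c_0=16/3$.

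\paragraph*{Two loops.}
Put $\omega=-t\ln y$. On $0<t\le\ln2$ this function is concave, because $\omega''=(t/y-2)/(e^t-1)<0$. Its tangent at $z=0.8$ gives
\begin{equation}\label{omega}
0\le\omega\le0.2+0.72\,t .
\end{equation}
With $C_F=4/3$ and $C_A=3$, the two-loop kernel \cite{CFP} is $P_1=\frac{16}{3}(pQ+R)+\frac89P_A$, where
\begin{align}
Q&=\frac{67}{6}-\frac{\pi^2}{2}-\frac{5n_f}{9}-\frac83\,\omega-\Big(\frac72-\frac{n_f}{3}\Big)t+\frac32t^2,\nonumber\\
R&=\frac{40-2n_f}{3}\,y+\Big(\frac{5z}{3}-1\Big)t-\frac23(1+z)t^2,\\
P_A&=\frac{2(1+z^2)}{1+z}\int_0^tdr\,r\tanh\frac r2-2(1+z)t+4y .\nonumber
\end{align}
The prefactor of the integral is at least $1+z$. The integral is at least $2\int_0^tdr\tanh^2(r/2)=2t-4y/(1+z)$. Thus $P_A\ge0$ for all $z$.

The kernel $P^+$ differs from $P^-$ at this order only in the sign of $P_A$. It follows that $\gamma_1$ is at most the known spin-two anomalous dimension $11744/243-256n_f/81$ \cite{Larin}. This gives $\bar\gamma_1$.

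For the pointwise bound, note that
\begin{equation}
e^{t/2}R\ge t\Big[\frac{32}{3}+\frac53e^{-t/2}-e^{t/2}-\frac43\,t\cosh\frac t2\Big]
\ge t\,(10.66-0.24-0.99)\ge9t .
\end{equation}
Equation~(\ref{omega}) gives
\begin{equation}
Q\ge\begin{cases}4.031-4.420\,t+1.5\,t^2,&n_f=3,\\ 3.475-4.087\,t+1.5\,t^2,&n_f=4.\end{cases}
\end{equation}
Both expressions are positive on the interval, so Eq.~(\ref{lo}) yields $te^{3t/2}P_1\ge\frac{32}{3}e^t(Q+4.5\,t^2)$. Using $e^{-t}\le1-t+t^2/2$,
\begin{equation}
\begin{aligned}
Q+4.5\,t^2-4\,e^{-t}&\ge0.031-0.420\,t+4\,t^2&&(n_f=3),\\
Q+4.5\,t^2-3.44\,e^{-t}&\ge0.035-0.647\,t+4.28\,t^2&&(n_f=4).
\end{aligned}
\end{equation}
Both quadratics have negative discriminant. Multiplying $4$ and $3.44$ by $32/3$ proves the values of $c_1$.

\paragraph*{Three loops.}
In our variables, the parametrization of $P^{(2)-}_{\rm ns}$ by Moch, Vermaseren and Vogt \cite{MVV} reads $P_2=A/y+\ell\ln y+\Pi$, with
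\begin{align}
A={}&1174.898-183.187n_f-\tfrac{64}{81}n_f^2,\nonumber\\
\ell={}&714.1-\tfrac{5120}{81}n_f-(684-65.43n_f)\,t+251.2\,t^2,\nonumber\\
\Pi={}&W(z)-(1465.2-172.69n_f)\,t+\big(399.2-\tfrac{3216}{81}n_f\big)t^2
-\big(\tfrac{320}{9}-\tfrac{256}{81}n_f\big)t^3\nonumber\\
&+\tfrac{116}{81}t^4+1.136\,n_fzt^3+\tfrac{64}{81}n_f^2B,\\
W={}&1860.2-3505z+297.0z^2-433.2z^3+n_f(-216.62+406.5z+77.89z^2+34.76z^3),\nonumber\\
B={}&1-(5-1.5\,t)\,h+y\,(6-5.5\,t+0.75\,t^2),\qquad h=t/(e^t-1).\nonumber
\end{align}
Term-by-term integration gives $\gamma_2=848.2-133.18n_f-1.229n_f^2$. This equals $437.6$ for $n_f=3$ and $295.8$ for $n_f=4$, below the tabulated $\bar\gamma_2$.

On $0<t\le\ln2$ we have $1-h\ge0.44\,t$, $h\ge0.69$, $y\ge0.72\,t$ and $6-5.5\,t+0.75\,t^2\ge2.5$. These imply $B\ge-4+5t$. Completing the square,
\begin{equation}
\frac{W(z)-W(1)}{y}=\begin{cases}
2210.92-456.09\,y+328.92\,y^2\ge2052,&n_f=3,\\
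1544.36-273.92\,y+294.16\,y^2\ge1480,&n_f=4.
\end{cases}
\end{equation}
We insert $y\ge t-t^2/2+t^3/8$ in $\Pi$ and drop the cubic and quartic terms, whose sum is positive. In $\ell$ we use $t^2\le t\ln2$. The result is
\begin{equation}
\begin{aligned}
\Pi&\ge-901.9+1140\,t-746\,t^2,&\quad 0<\ell&\le524.5-313.5\,t&&(n_f=3),\\
\Pi&\ge-621.5+768\,t-500\,t^2,&\quad 0<\ell&\le461.3-248.1\,t&&(n_f=4).
\end{aligned}
\end{equation}
Now $tP_2=At/y-\ell\omega+t\Pi$ and $t/y\ge1+t/2$. With Eq.~(\ref{omega}),
\begin{equation}
tP_2\ge\begin{cases}513-908\,t+1365\,t^2-746\,t^3,&n_f=3,\\ 337-690\,t+946\,t^2-500\,t^3,&n_f=4.\end{cases}
\end{equation}
Finally, $e^{-3t/2}\le1-1.5\,t+1.125\,t^2-0.4\,t^3$ on the interval, so
\begin{equation}
\begin{aligned}
tP_2-500\,e^{-3t/2}&\ge13-158\,t+802\,t^2-546\,t^3>4&&(n_f=3),\\
tP_2-310\,e^{-3t/2}&\ge27-225\,t+597\,t^2-376\,t^3>2&&(n_f=4).
\end{aligned}
\end{equation}
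The minima of these cubics on the interval lie at $t\simeq0.111$ and $t\simeq0.245$. This proves the values of $c_2$ and completes the proof of the counting rule. The tabulated $c_2$ and $\bar\gamma_2$ leave margins above $0.5\%$, compared with the accuracy of $0.1\%$ quoted for the parametrization.

\paragraph*{Sharpness.}
By Sec.~\ref{pdf}, $f(x,\mu_0)\propto[x(1-x)]^{\sigma+\epsilon}$ is a two-body input for every $\epsilon>0$. At LO its evolved moments scale as $N^{-1-\sigma-\epsilon-3L/2}$ at large $N$. A PDF of index $b'$ is $O((1-x)^{b'})$, so its moments are $O(N^{-1-b'})$. Letting $\epsilon\to0$ shows that the index $\sigma+3L/2$ cannot be increased.

Beyond LO, the same argument shows that no universal gain can exceed the value of $\eta$ with each $c_j$ replaced by the cusp coefficient $\lim_{z\to1}(1-z)P_j$. These coefficients are $48.7$ and $618.2$ for $n_f=3$, and $42.8$ and $429.5$ for $n_f=4$. Our $\eta$ is therefore at least $72\%$ of the best possible gain, for any coupling.

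\paragraph*{Two special cases.}
At LO, Eq.~(\ref{lo}) allows the weight $x^{3/2}$ to be replaced by $x^{1/2}$ throughout the proof. Consider the hypotheses of Ref.~\cite{Cui}: a symmetric, unimodal input and one-loop evolution with an effective charge. They imply that
\begin{equation}
\frac{f(x,\mu)}{\sqrt x\,[\ln(1/x)]^{\eta}}\ \text{ is non-increasing on }(1/2,1),\qquad
\eta=\frac32\ln\frac1{V(\mu)} .
\end{equation}
The assumptions behind their moment bounds thus also constrain the PDF point by point.

For the Gaussian (\ref{gauss}), Eq.~(\ref{fn}) gives the familiar form $f\propto x(1-x)e^{-\lambda/[x(1-x)]}$, with $\lambda=m^2/4\beta_h^2=0.0595$. Its local exponent satisfies
\begin{equation}
\nu(x,\mu_0)\ge1+\lambda\,\frac{2x-1}{x}\,\frac{t}{(1-x)^2}.
\end{equation}
Both fractions increase with $x$ on $(1/2,1)$. We may therefore take $b$ to be the right-hand side at $x_0$, and let $x_0\to x$. This yields
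\begin{equation}\label{gaussrule}
\beta_{\rm eff}(x,\mu)\ge\frac{1-x}{x}\Big[\frac{1+\kappa L}{t}-\frac32\Big]+\frac{\lambda(2x-1)}{x^2(1-x)} .
\end{equation}
Reference~\cite{source} finds $V=0.566$ at $\mu^2=1.69$~GeV$^2$. Even with $\kappa=1$, Eq.~(\ref{gaussrule}) gives $\beta_{\rm eff}\ge1.66$, $2.07$ and $7.5$ at $x=0.8$, $0.9$ and $0.99$. The evolved Gaussian falls faster than any power, so it can resemble the perturbative power law only over a limited range of $x$.

\section{$F_2$ Structure Function}\label{f2}

At LO the rule extends to all parton species. We take a two-body state, so that $L=\ln(1/V)$, and expand the coupled DGLAP equations in powers of the off-diagonal kernels $P_{gq}$ and $P_{qg}$. Each term is a convolution of $f(x,\mu_0)$ with such kernels and with diagonal quark or gluon propagators. The scale intervals of these propagators partition $[\mu_0,\mu]$.

The diagonal gluon kernel obeys $P_{gg}\ge12z/(1-z)$ for $z<1$, so $te^{3t/2}P_{gg}\ge12>c_0$. Equation~(\ref{laplace}) applies to each diagonal propagator. Together they therefore raise the index by at least $3L/2$. The off-diagonal kernels are positive and preserve the index, by Eq.~(\ref{keep}).

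Every gluon or sea term contains at least one $P_{gq}$. The function $D(t)=z^{-3/2}P_{gq}\propto[1+(1-z)^2]/z^{5/2}$ increases with $t$, and
\begin{equation}
\frac{1}{t^{b+1}}\int_0^tdt'\,D(t-t')F(t')=\int_0^1dr\,r^b\,D\big((1-r)t\big)\frac{F(rt)}{(rt)^b}.
\end{equation}
This kernel thus raises the index by one more unit. Sums and scale integrals with positive weights preserve the index. We conclude that the gluon and sea PDFs have index $\sigma+1+3L/2$ on $(1/2,1)$.

Since $F_2^\pi=x\sum_qe_q^2(q+\bar q)$ at this order, it follows that
\begin{equation}\label{f2rule}
\frac{F_2^\pi(x_2,\mu)}{F_2^\pi(x_1,\mu)}\le\Big(\frac{x_2}{x_1}\Big)^{5/2}
\Big(\frac{\ln x_2}{\ln x_1}\Big)^{\sigma+3L/2},\qquad \frac12<x_1<x_2<1 .
\end{equation}
For example, $\sigma=1$ and $V=0.39$ give $F_2^\pi(0.8)/F_2^\pi(0.6)\le0.28$ for every radial wave function. The overall normalization of the pion flux cancels in this ratio, which makes it suitable for Sullivan-process measurements at an electron-ion collider.

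\section{Drell--Yan Constraints}\label{dy}

For $\sigma=1$, the counting rule states that $\nu(x,\mu)\ge1+\kappa L$. Combining it with Eq.~(\ref{L}) gives
\begin{equation}\label{prob}
\mathcal P_{q\bar q}\ \le\ V(\mu_0)\ \le\ V(\mu)\exp\Big[\frac{\nu(x,\mu)-1}{\kappa}\Big]
\qquad\text{for every }x>\frac12 .
\end{equation}
The right-hand side involves only the valence momentum and the slope of the PDF at one point. We use $\kappa=1$, which needs no assumption about the size of the coupling.

The xFitter NLO analysis \cite{xFitter} uses $xf\propto x^{B_v}(1-x)^{C_v}(1+D_vx^{5/2})$ at $\mu^2=1.9$~GeV$^2$, below its charm threshold. Its two fits have $(B_v,C_v,D_v)=(0.75,0.95,0)$ and $(0.63,0.26,-0.93)$. From Eq.~(\ref{nu}),
\begin{equation}
\nu=t\Big[\frac52-B_v+\frac{C_vx}{1-x}-\frac52\,\frac{D_vx^{5/2}}{1+D_vx^{5/2}}\Big].
\end{equation}
We evaluate this at $x=0.8$. This point is covered by the data and lies below the region $x\gtrsim0.9$, where that analysis finds an increased scale dependence. The JAM analysis \cite{JAM} quotes $V$ and the limiting value of $\beta_{\rm eff}$ at $\mu=1.27$~GeV. Table~\ref{data} collects the results.

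\begin{table}[h]
\caption{Central values of the extractions and the resulting limits for $\sigma=1$ and $\kappa=1$. A pure two-body state requires $\nu\ge1+\ln(1/V)$. The JAM entries rely on the extrapolation of the fits to $x=1$.}\label{data}
\begin{tabular}{l@{\quad}c@{\quad}c@{\quad}c@{\quad}c@{\quad}c@{\quad}c}
\hline\hline
Extraction&$V$&$x$&$\beta_{\rm eff}$&$\nu$&$1+\ln(1/V)$&Upper limit on $\mathcal P_{q\bar q}$\\ \hline
xFitter, $D_v=0$&0.56&0.8&1.01&1.24&1.58&0.71\\
xFitter, free $D_v$&0.54&0.8&1.06&1.28&1.62&0.72\\
JAM, NLO&0.53&$\to1$&$\approx1$&$\approx1$&1.63&$\approx0.53$\\
JAM, double Mellin&0.46&$\to1$&$\approx1.2$&$\approx1.2$&1.78&$\approx0.56$\\
JAM, expansion method&0.46&$\to1$&$>2$&$>2$&1.78&none\\
\hline\hline
\end{tabular}
\end{table}

The first four extractions violate the two-body condition. The large-$x$ difference between them and the model of Ref.~\cite{source} therefore cannot be removed by changing the radial function, the quark mass, the initial scale or the coupling. The xFitter central values require gluons and sea quarks to carry at least $28\%$ of the momentum already at $\mu_0$. Raising $V$ by $0.06$, the total uncertainty quoted by xFitter at a nearby scale, weakens the limit only to $\mathcal P_{q\bar q}\le0.80$.

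The scope of this exclusion is limited in three ways. First, it concerns fitted PDFs and is not a confidence limit derived from cross sections. Second, the Mellin--Fourier resummed fits \cite{ASV,JAM} are not excluded by the endpoint test in Table~\ref{data}. This is consistent with the agreement that Ref.~\cite{source} found with the reanalyzed E615 data. Third, for $\sigma=0$ the condition is $\nu\ge L$, which all entries satisfy. The Jacobian thus changes the set of attainable PDFs and cannot be absorbed in the radial function.

One consequence requires no assumption about the wave function. Consider any model with $V(\mu_0)=1$ whose input is smooth and positive on $(0.8,1)$. Since $t\ge2(1-x)/(1+x)$, Eq.~(\ref{nu}) shows that $\beta_{\rm eff}\ge b$ implies $\nu\ge b$ for $0\le b\le3$. If the input had $\beta_{\rm eff}\ge0.7$ throughout $(0.8,1)$, the counting rule would give $\nu(0.8,\mu)\ge0.7+\ln(1/V)$. This exceeds $1.27$ and $1.31$ for the two xFitter fits, above their respective values. A valence-only model that reproduces either fit must therefore have an input exponent below $0.7$ somewhere in $0.8<x<1$. This quantifies how flat the input must be if a $(1-x)^2$ behavior is to set in only beyond the data.

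\section{Conclusion}\label{concl}

We have shown that non-singlet DGLAP evolution through NNLO acts on $x>1/2$ as a fractional integral combined with a positive convolution. The familiar growth of the endpoint exponent thereby becomes an inequality at every point of the interval, Eq.~(\ref{rule}), controlled by the loss of valence momentum. The gain in the exponent is optimal at LO, where the rule also covers the gluon, the sea and $F_2^\pi$.

In the LCQM, the rule applies at once to all invariant-mass wave functions and all Fock sectors. In the convention of Ref.~\cite{source}, it turns the suggested need for higher Fock states into the explicit bound (\ref{prob}). The xFitter central values give $\mathcal P_{q\bar q}\le0.72$. Better determinations of the valence slope near $x=0.8$, from AMBER and the electron-ion colliders, would sharpen this test without any extrapolation to $x=1$. Extending the singlet result beyond LO, with coefficient functions included, remains open.

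\begin{thebibliography}{99}
\bibitem{DGLAP} V.~N.~Gribov and L.~N.~Lipatov, Sov. J. Nucl. Phys. \textbf{15}, 438 (1972); Yu.~L.~Dokshitzer, Sov. Phys. JETP \textbf{46}, 641 (1977); G.~Altarelli and G.~Parisi, Nucl. Phys. B \textbf{126}, 298 (1977).
\bibitem{FJ} G.~R.~Farrar and D.~R.~Jackson, Phys. Rev. Lett. \textbf{43}, 246 (1979); E.~L.~Berger and S.~J.~Brodsky, Phys. Rev. Lett. \textbf{42}, 940 (1979).
\bibitem{DY} J.~S.~Conway \emph{et al.} (E615), Phys. Rev. D \textbf{39}, 92 (1989); B.~Betev \emph{et al.} (NA10), Z. Phys. C \textbf{28}, 9 (1985).
\bibitem{xFitter} I.~Novikov \emph{et al.}, Phys. Rev. D \textbf{102}, 014040 (2020), Tables I and III.
\bibitem{JAM} P.~C.~Barry, C.-R.~Ji, N.~Sato and W.~Melnitchouk, Phys. Rev. Lett. \textbf{127}, 232001 (2021).
\bibitem{ASV} M.~Aicher, A.~Sch\"afer and W.~Vogelsang, Phys. Rev. Lett. \textbf{105}, 252003 (2010).
\bibitem{Francis} A.~Francis \emph{et al.}, arXiv:2509.02472.
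\bibitem{source} Hari Govind P, S.~Puhan, Abhishek K.~P., R.~Pandey, H.~Dahiya, A.~Kumar and S.~Dutt, arXiv:2604.05762.
\bibitem{power} S.~Puhan, N.~Kumar and H.~Dahiya, arXiv:2604.07049.
\bibitem{Lan} J.~Lan, S.~Kaur and C.~Mondal, arXiv:2605.13422.
\bibitem{gluon} S.~Puhan, S.~Sharma and N.~Kumar, arXiv:2611.13805.
\bibitem{MAP} B.~Pasquini, S.~Rodini and S.~Venturini, Phys. Rev. D \textbf{107}, 114023 (2023).
\bibitem{endpoint} D.~J.~Gross, Phys. Rev. Lett. \textbf{32}, 1071 (1974); G.~P.~Korchemsky, Mod. Phys. Lett. A \textbf{4}, 1257 (1989); R.~D.~Ball, E.~R.~Nocera and J.~Rojo, Eur. Phys. J. C \textbf{76}, 383 (2016).
\bibitem{Bednar} K.~D.~Bednar, I.~C.~Clo\"et and P.~C.~Tandy, Phys. Rev. Lett. \textbf{124}, 042002 (2020).
\bibitem{CN} A.~Courtoy and P.~M.~Nadolsky, Phys. Rev. D \textbf{103}, 054029 (2021).
\bibitem{Cui} Z.-F.~Cui \emph{et al.}, Phys. Rev. D \textbf{105}, L091502 (2022).
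\bibitem{sieve} X.~Wang \emph{et al.}, \emph{Sieving parton distribution function moments via the moment problem}, arXiv:2308.14871.
\bibitem{BP} S.~Bondarenko and A.~Prygarin, arXiv:2610.28115.
\bibitem{MVV} S.~Moch, J.~A.~M.~Vermaseren and A.~Vogt, Nucl. Phys. B \textbf{688}, 101 (2004).
\bibitem{prob} L.~Durand and W.~Putikka, Phys. Rev. D \textbf{36}, 2840 (1987); J.~C.~Collins and J.~Qiu, Phys. Rev. D \textbf{39}, 1398 (1989).
\bibitem{BHL} S.~J.~Brodsky, T.~Huang and G.~P.~Lepage, in \emph{Particles and Fields 2} (Plenum, 1983); T.~Huang, B.-Q.~Ma and Q.-X.~Shen, Phys. Rev. D \textbf{49}, 1490 (1994).
\bibitem{Zavada} A.~V.~Efremov, P.~Schweitzer, O.~V.~Teryaev and P.~Zavada, Phys. Rev. D \textbf{83}, 054025 (2011).
\bibitem{Feller} W.~Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. (Wiley, 1971), Sec.~XIII.7.
\bibitem{CFP} G.~Curci, W.~Furmanski and R.~Petronzio, Nucl. Phys. B \textbf{175}, 27 (1980).
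\bibitem{Larin} S.~A.~Larin, T.~van Ritbergen and J.~A.~M.~Vermaseren, Nucl. Phys. B \textbf{427}, 41 (1994).
\end{thebibliography}

\end{document}
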